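\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Identifying Irreducible Characters of the Symmetric Group with Subpolynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi_\lambda$ be an unknown irreducible character of the symmetric group~$S_n$, whose values we may request one at a time. Chow and Paulhus showed that $O(n^{3/2})$ such queries determine~$\lambda$, and Miller gave an algorithm that needs at most~$n$. We give a deterministic algorithm that needs only $\exp(O(\sqrt{\log n\log\log n}\,))$ queries. In particular, the query complexity of the problem grows more slowly than every positive power of~$n$.
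\end{abstract}

\section{Introduction}

How many values of an irreducible character of~$S_n$ must one see in order to know which character it is? Chow and Paulhus~\cite{chow-paulhus} made this question precise as follows. An oracle holds a partition~$\lambda$ of~$n$. A \emph{query} is a permutation $\pi\in S_n$, and the oracle replies with the integer~$\chi_\lambda(\pi)$. Each query may depend on the earlier replies, and the goal is to find~$\lambda$.

Their main theorem is that a polynomial number of queries suffices. They bounded the cost of their algorithm by $O(n^{3/2})$ and asked for a more efficient one. Miller~\cite{miller} then gave an algorithm that reads off the Frobenius symbol of~$\lambda$ from at most $n$ values. A linear number of queries also suffices without adaptivity. As Wildon~\cite{wildon} noted, the values on cycles determine the character, and Lee~\cite{lee} has found many other families of classes of the same size that do so. One can get down to $O(\sqrt n)$ cycles with little effort, as we remark in Section~\ref{sec:formulas}. Our result is that the true exponent is zero.

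\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that finds $\lambda$ from an oracle for the irreducible character~$\chi_\lambda$ of~$S_n$ using at most
\begin{equation*}
\exp\bigl(O(\sqrt{\log n\log\log n}\,)\bigr)=n^{o(1)}
\end{equation*}
queries.
\end{theorem}

Like the main theorem of~\cite{chow-paulhus}, Theorem~\ref{thm:main} counts only queries. The algorithms in \cite{chow-paulhus} and~\cite{miller} have the further merit that their queries are easy to choose and to answer. We make no such claim for ours.

Since there are $\exp(\Theta(\sqrt n))$ partitions of~$n$, some of our replies must carry $n^{1/2-o(1)}$ bits of usable information. We arrange this by reducing to a situation where each reply is a known linear form in a vector of unknown bits, with coefficients of very different sizes. A few such forms confine the vector to an affine subspace of small dimension, and a recursive call on narrower partitions does the rest.

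Section~\ref{sec:background} collects the facts we need. Section~\ref{sec:sketch} describes the algorithm and deduces Theorem~\ref{thm:main} from two propositions, which are proved in Sections \ref{sec:reduce} and~\ref{sec:finish}.

\section{Background}
\label{sec:background}

\subsection{Beads, Cores and Nodes}

We use the abacus description of partitions \cite[Section 2.7]{james-kerber}. The \emph{beads} of~$\lambda$ are the integers $\lambda_i-i$ for $i\ge1$, and the other integers are \emph{holes}. The hooks of~$\lambda$ correspond to pairs consisting of a bead~$a$ and a hole $b<a$. Such a hook has length $a-b$, and removing its border strip moves the bead from $a$ to~$b$. For any bead~$a$ and hole~$b$, we write $\lambda[a\to b]$ for the result of this move.

The \emph{width} of~$\lambda$ is its largest hook length, or $0$ if $\lambda$ is empty. If the width is at most~$W$, then $|\lambda|\le W^2$, and outside $[-W,W)$ the beads are exactly the negative integers.

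A \emph{$g$-runner} is a residue class modulo~$g$. If we identify the runner $r+g\Z$ with~$\Z$, its beads are a translate of the beads of a partition~$\lambda^{(r)}$. The hooks of the $\lambda^{(r)}$ correspond to the hooks of~$\lambda$ of length divisible by~$g$, with their lengths divided by~$g$. The number of these hooks is the \emph{weight}~$w_g(\lambda)$. To \emph{$g$-sort} $\lambda$ is to slide the beads down their $g$-runners as far as possible. The result, $\core_g\lambda$, is contained in~$\lambda$ and has size $|\lambda|-gw_g(\lambda)$.

We call $\lambda$ a \emph{$g$-core} if $w_g(\lambda)=0$, that is, if its set of beads is closed under subtracting~$g$. The set of all such~$g$ is closed under addition.

\begin{definition}
The \emph{$k$-nodes} of a $k$-core are the top beads of its $k$ runners, that is, the beads~$y$ for which $y+k$ is a hole.
\end{definition}

Put $E_\lambda(t)=\sum_{i\ge1}(t^{\lambda_i-i}-t^{-i})$. Sorting keeps every bead on its runner, so
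\begin{equation}
\label{eq:fold}
E_\lambda\equiv E_{\core_g\lambda}\pmod{t^g-1}.
\end{equation}

The first assertion of the next lemma is due to Olsson~\cite{olsson} for coprime $g$ and~$k$, and to Gramain and Nath~\cite{gramain-nath} in general. For the second, compare Fayers~\cite{fayers}.

\begin{lemma}
\label{lem:cores}
If $\lambda$ is a $k$-core, then so is $\core_g\lambda$, and the two have the same number of $k$-nodes in each residue class modulo~$g$.
\end{lemma}

\begin{proof}
An integer $x$ is a bead of $\core_g\lambda$ if and only if, on its $g$-runner in~$\lambda$, there are more beads $\ge x$ than holes $<x$. Replacing $x$ by $x-k$ cannot decrease the first count or increase the second. Thus $\core_g\lambda$ is a $k$-core. The sum of $t^y$ over the $k$-nodes of~$\lambda$ is $(1-t^{-k})E_\lambda+t^{-1}+\dots+t^{-k}$, so the second assertion follows from Equation~\eqref{eq:fold}.
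\end{proof}

The following observation is the basis of Pratt's sorting network~\cite{pratt}.

\begin{lemma}
\label{lem:pratt}
If $\lambda$ is both a $2k$-core and a $3k$-core, then it is obtained from $\core_k\lambda$ by moving some of the $k$-nodes $y$ to~$y+k$.
\end{lemma}

\begin{proof}
The partition on each $k$-runner is a $j$-core for every $j\ge2$, so it is empty or a single box.
\end{proof}

\subsection{Character Formulas}
\label{sec:formulas}

We regard characters as functions of cycle types. Exponents denote repeated parts, and $1^*$ stands for as many fixed points as are needed. We use four standard facts.

\smallskip\noindent\textbf{Cores and quotients.}
There are signs $\sgn_g\lambda$, equal to~$1$ on $g$-cores, such that each way of passing from $\lambda$ to~$\mu$ by removing border strips of size~$g$ has sign $\sgn_g\lambda\,\sgn_g\mu$ in the Murnaghan--Nakayama rule. Let $w=w_g(\lambda)$, and let $\psi$ be the character of~$S_w$ induced from the outer product of the~$\chi_{\lambda^{(r)}}$. If $\nu$ is a partition of~$w$ and $g\nu$ is obtained by multiplying its parts by~$g$, then
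\begin{equation}
\label{eq:quotient}
\chi_\lambda(g\nu,\rho)=\sgn_g\lambda\cdot\psi(\nu)\,\chi_{\core_g\lambda}(\rho).
\end{equation}
See \cite[Section 2.7]{james-kerber} and \cite[I.5, Example 24]{macdonald}. In particular, $\rho\mapsto\chi_\lambda(g^w,\rho)$ is a nonzero multiple of $\chi_{\core_g\lambda}$. Also, $\chi_\lambda$ vanishes on every class with more than $w$ cycles of length~$g$.

\smallskip\noindent\textbf{Degrees.}
Fix a partition~$\mu$, an integer $s\ne0$ and a large integer~$M$. Let
\begin{equation*}
F_\mu(x)=\frac1{(x+M)!}\prod_b|x-b|,
\end{equation*}
where $b$ runs over the beads of~$\mu$ with $b\ge-M$ and $b\ne x$. Frobenius's degree formula \cite[I.1, Example 1 and I.7, Example 6]{macdonald} gives
\begin{equation}
\label{eq:degree}
\chi_{\mu[y\to y+s]}(1^*)=C\,F_\mu(y+s)/F_\mu(y),
\end{equation}
with $C>0$ independent of~$y$. If $\mu$ is a $k$-core with set of $k$-nodes~$Y$, then subtracting~$k$ maps the beads onto the beads outside~$Y$. So for $s=k$ the formula becomes
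\begin{equation}
\label{eq:nodes}
\chi_{\mu[y\to y+k]}(1^*)=C\prod_{x\in Y\setminus\{y\}}|y-x|^{-1}.
\end{equation}

\smallskip\noindent\textbf{Cycles.}
For a partition $\lambda$ of~$N$, let
\begin{align*}
\Ch_i(\lambda)&=N(N-1)\cdots(N-i+1)\,\chi_\lambda(i,1^*)/\chi_\lambda(1^*),\\
m_i(\lambda)&=\sum_{j\ge1}\Bigl((\lambda_j-j+\tfrac12)^i-(-j+\tfrac12)^i\Bigr),
\end{align*}
with $\Ch_i(\lambda)=0$ for $i>N$. Then $\Ch_i-m_i$ is a polynomial in $m_1,\dots,m_{i-1}$ of degree less than~$i$, where $m_j$ has degree~$j$ \cite[Section 3]{ivanov-olshanski}. Now $m_j(\mu[y\to y+s])$ is a constant plus $(y+s+\frac12)^j-(y+\frac12)^j$. Hence, for $1\le i\le|\mu|+s$,
\begin{equation}
\label{eq:cycle}
\chi_{\mu[y\to y+s]}(i,1^*)=\chi_{\mu[y\to y+s]}(1^*)\,P_i(y),
\end{equation}
where $P_i$ is a polynomial of degree exactly $i-1$ that depends only on $\mu$, $s$ and~$i$.

It also follows that the $N$ values on cycles, even up to a common nonzero factor, determine all the $m_i(\lambda)$ and hence~$\lambda$. In fact the bead sets of two partitions of~$N$ differ in at most $4\sqrt N$ places, so by the Vandermonde determinant the cycles of length at most $4\sqrt N$ suffice.

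\smallskip\noindent\textbf{Blocks.}
For a conjugacy class~$K$, the central character value $|K|\chi_\lambda(K)/\chi_\lambda(1^*)$ is an integer. Modulo a prime~$p$, it depends only on $K$ and $\core_p\lambda$. This is part of the Nakayama conjecture, proved by Brauer and Robinson \cite[6.1.21]{james-kerber}.

\subsection{Conventions and Linear Algebra}

We assume throughout that $n$ is large, and all partitions have size at most~$n$. Implied constants are absolute. We set
\begin{equation*}
L=\log n,\qquad R=\bigl\lceil\exp\sqrt{L\log L}\,\bigr\rceil,\qquad\eps=R^{-13},\qquad\delta=\eps^{54}.
\end{equation*}
Note that $R$ exceeds any fixed power of~$L$, and that
\begin{equation}
\label{eq:depth}
L^u\le R\quad\mbox{whenever}\quad R^u\le n.
\end{equation}
For $2\le Q\le n^{O(1)}$, Chebyshev's estimate gives $\Omega(Q/L)$ primes in $(Q,2Q]$. So a random one of them divides a given nonzero integer of size $n^{O(1)}$ with probability $O(L^2/Q)$. We use random choices only to show that a good choice exists. Whether a choice is good will always depend only on known data, so the algorithm can take the first good one.

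For $S\subseteq Y$, we identify $\Q^S$ with the vectors in~$\Q^Y$ supported on~$S$. Given a subspace $U\subseteq\Q^Y$, the \emph{rank} of~$S$ is the dimension of the projection of $U$ to~$\Q^S$. We call $S$ \emph{independent} if its rank is~$|S|$.

\begin{lemma}
\label{lem:dense}
Let $U\subseteq\Q^Y$ be a subspace with $|Y|\le W$ and $\dim U\ge2\eta W$, where $\eta>0$. Then there is a set $Y_1\subseteq Y$ with $|Y_1|\ge\eta W$ such that every $S\subseteq Y_1$ has rank at least $\eta|S|$ in $U\cap\Q^{Y_1}$.
\end{lemma}

\begin{proof}
Choose $Y_1$ to maximize $\dim(U\cap\Q^{Y_1})-\eta|Y_1|$, and compare it with $Y$ and with $Y_1\setminus S$.
\end{proof}

\begin{lemma}
\label{lem:siegel}
Let $A$ and $B$ be integer matrices with $N$ columns, and let $H\ge1$ bound the absolute values of the entries of~$A$. If $B(\ker A)$ has dimension $r\ge1$, then some $x\in\Z^N$ with entries at most $(NH)^{N/r}$ in absolute value satisfies $Ax=0$ and $Bx\ne0$.
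\end{lemma}

\begin{proof}
Let $K=\ker A\cap\ker B$. Choose $\dim K$ coordinates onto which $K$ projects injectively, and add to $Ax=0$ the equations saying that they vanish. The new solution space has dimension at least~$r$ and meets $K$ only in~$0$. Now keep a maximal independent set of equations and apply Siegel's lemma \cite[Lemma D.4.1]{hindry-silverman}: any $M<N$ homogeneous linear equations with integer coefficients bounded by~$H$ have a nonzero integer solution bounded by $(NH)^{M/(N-M)}$.
\end{proof}

\section{High-Level Structure of the Algorithm}
\label{sec:sketch}

The algorithm is recursive, so we need a slightly more general problem.

\begin{definition}
An \emph{oracle for~$\lambda$} returns the values of $c\chi_\lambda$, where $c$ is an unknown nonzero constant; the size of~$\lambda$ is known. Let $T(W)$ be the least number of queries with which a deterministic algorithm can find $\lambda$ from such an oracle, whenever $\lambda$ has size at most~$n$ and width at most~$W$.
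\end{definition}

We must show that $T(n)\le R^{O(1)}$. Querying the cycles gives $T(W)\le W^2$. For the recursive step we assume from now on that $W$ is an integer with $R^{C_0}\le W\le n$, where $C_0$ is a sufficiently large constant. As in~\cite{chow-paulhus}, there is a forward pass that takes $\lambda$ apart and a backward pass that rebuilds it. Our passes run through a chain of cores rather than through the principal hooks.

\subsection{The Forward Pass}

The next lemma lets us sort a partition without knowing it.

\begin{lemma}
\label{lem:weight}
Given $g$ and an oracle for~$\lambda$, we can find $w_g(\lambda)$ with $O(L^2)$ queries. After that, we can simulate an oracle for $\core_g\lambda$ at a cost of one query per value.
\end{lemma}

\begin{proof}
The second assertion follows from Equation~\eqref{eq:quotient}. For the first, fix a prime~$p$. For a character $\psi$ of~$S_N$, put
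\begin{equation*}
G_\psi(t)=\sum_{0\le j\le N/p}\frac{N!}{(N-pj)!\,p^jj!}\,\frac{\psi(p^j,1^*)}{\psi(1^*)}\,t^j.
\end{equation*}
This is the Frobenius characteristic of~$\psi$ with the first power sum set to~$1$, the $p$th to~$t$ and the others to~$0$, divided by its constant term. So $G_\psi$ is multiplicative under induction products.

We claim that if $\psi=\chi_\tau$ and $w=w_p(\tau)$, then $G_\psi\equiv(1-t)^w\pmod p$. The coefficients of $G_\psi$ are central character values. We may therefore replace $\tau$ by~$\tau_w$, where $\tau_j$ denotes $\core_p\tau$ with $pj$ boxes added to its first row. For $j\ge1$, the only border strip of size~$p$ removable from $\tau_j$ lies in the first row and leaves~$\tau_{j-1}$. So the coefficient of~$t^j$ is zero for $j>w$, and otherwise it is $H(\tau_w)/(H(\tau_{w-j})p^jj!)$, where $H$ denotes the product of the hook lengths. The hook lengths of~$\tau_j$ are those of~$\tau_{j-1}$ together with $p$ more, namely the distances from the top bead to the lowest hole of each $p$-runner. One of these is~$pj$, and the others have product $(p-1)!\equiv-1$ modulo~$p$. Thus the coefficient is congruent to $(-1)^j\binom wj$, as claimed.

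Now suppose that we know $w_g(\lambda)$, and let $\psi$ be as in Equation~\eqref{eq:quotient}. That equation lets us compute any coefficient of~$G_\psi$ from two queries. By the claim and multiplicativity,
\begin{equation*}
G_\psi\equiv(1-t)^{w_{gp}(\lambda)}\pmod p.
\end{equation*}
By Lucas's theorem, the coefficients of $t,t^p,t^{p^2},\ldots$ give the base-$p$ digits of $w_{gp}(\lambda)$. So $O(L)$ queries take us from $w_g(\lambda)$ to $w_{gp}(\lambda)$. Starting from $w_1(\lambda)=|\lambda|$, we reach any $g\le n$ in $O(L)$ such steps. For $g>n$ the weight is zero.
\end{proof}

In the forward pass, we $k$-sort successively for the $O(L^2)$ integers $k=2^a3^b\le W$, in decreasing order. By Lemma~\ref{lem:weight}, $O(L^4)$ queries give us an oracle for every partition in the resulting chain. The last one is a $1$-core, so it is empty. By Lemma~\ref{lem:cores}, the partition that is about to be $k$-sorted is already a $2k$-core and a $3k$-core, because each of $2k$ and~$3k$ either has been used or exceeds~$W$.

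\subsection{The Backward Pass}
\label{sec:backward}

We recover the chain in reverse order. In each step we have an oracle for a partition~$\lambda$ of width at most~$W$ that is a $2k$-core and a $3k$-core, and we know $\kappa=\core_k\lambda$. Let $Y$ be the set of $k$-nodes of~$\kappa$, which we simply call \emph{nodes}. Then $|Y|=k\le W$ and $Y\subseteq[-2W,W]$. By Lemma~\ref{lem:pratt}, $\lambda$ is described by a vector $z\in\{0,1\}^Y$, with
\begin{equation}
\label{eq:z}
E_\lambda-E_\kappa=(t^k-1)\sum_{y\in Y}z_yt^y.
\end{equation}
We know $w=w_k(\lambda)=\sum z_y$ from the forward pass, and we may assume that $w>0$.

Write $\kappa^y=\kappa[y\to y+k]$. For each partition $\rho$ of $|\kappa|+k$, define a linear form on~$\Q^Y$ by
\begin{equation*}
\Phi_\rho(z)=\sum_{y\in Y}z_y\sgn_k(\kappa^y)\,\chi_{\kappa^y}(\rho).
\end{equation*}
Its coefficients are known. The $w$ displaced beads can be moved back in any order, so the Murnaghan--Nakayama rule gives
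\begin{align*}
\chi_\lambda(k^{w-1},\rho)&=\sgn_k\lambda\cdot(w-1)!\,\Phi_\rho(z),\\
\chi_\lambda(k^w,1^*)&=\sgn_k\lambda\cdot w!\,\chi_\kappa(1^*).
\end{align*}
After one query to fix the normalization, we can thus evaluate any $\Phi_\rho(z)$ with a single query.

Call a vector in $\{0,1\}^Y$ a \emph{candidate} if it satisfies all the linear equations for~$z$ that we have obtained so far. Let $V\subseteq\Q^Y$ be the span of the differences of candidates. Note that $V$ is spanned by vectors with entries in $\{0,\pm1\}$, and that we know $z$ once $V=0$. We get there in two stages.

\begin{proposition}
\label{prop:reduce}
With $R^{O(1)}$ queries we can make $\dim V<\eps W$.
\end{proposition}

\begin{proposition}
\label{prop:finish}
If $\dim V<\eps W$, then we can find $z$ with $L^{O(1)}(1+T(W/R))$ further queries.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The backward pass has $O(L^2)$ steps. So the two propositions give a constant~$C$ such that
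\begin{equation*}
T(W)\le R^C+L^C\,T(W/R)\qquad\mbox{for $R^{C_0}\le W\le n$,}
\end{equation*}
while $T(W)\le R^{2C_0}$ for smaller~$W$. Starting from $W=n$, we apply this inequality $u$ times, where $R^u\le n$. By~\eqref{eq:depth} we have $L^{Cu}\le R^C$, and therefore $T(n)\le R^{O(1)}$.
\end{proof}

\section{Reducing the Dimension}
\label{sec:reduce}

In this section we prove Proposition~\ref{prop:reduce}. We keep the notation of Section~\ref{sec:backward} and assume that $\dim V\ge\eps W$, so that $k\ge\eps W$. It suffices to show that $R^{O(1)}$ queries lower the dimension by at least $W/R^{O(1)}$, whatever the replies are, since this can be repeated at most $R^{O(1)}$ times.

\subsection{Choosing the Queries}

We look for linear forms whose coefficients are the values of polynomials multiplied by weights of many different sizes.

\begin{lemma}
\label{lem:queries}
There are disjoint sets $Y_0,Y_1\subseteq Y$, distinct integer labels $\xi_y\in[-2W,2W]$ and nonzero numbers $v_y$ for $y\in Y_1$, and partitions $\rho_i$ for $1\le i\le\delta W$, with the following properties.
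\begin{enumerate}
\item[\rm(a)] There are polynomials $P_i$ of degree exactly $i-1$ such that
\begin{equation*}
\Phi_{\rho_i}(z)=\sum_{y\in Y_1}z_yv_yP_i(\xi_y)\qquad\mbox{for all $z\in\Q^{Y_0\cup Y_1}$.}
\end{equation*}
\item[\rm(b)] Let $V_1$ be the projection of $V\cap\Q^{Y_0\cup Y_1}$ to~$\Q^{Y_1}$. Every $S\subseteq Y_1$ has rank at least $\delta|S|$ in~$V_1$.
\item[\rm(c)] There is a set $Y_2\subseteq Y_1$ with $|Y_2|\ge\delta W$ on which the numbers $\log|v_y|$ differ pairwise by at least~$1$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this subsection. To \emph{discard} a set of nodes is to replace the current space, initially~$V$, by the subspace of vectors that vanish on that set. This lowers the dimension by the current rank of the set. It has no effect on $\kappa$ or~$Y$.

Let $\theta=\lceil\eps^4W\rceil$, and discard the $6\theta$ largest and the $6\theta$ smallest nodes. Let $y_-$ and $y_+$ always denote the smallest and largest surviving nodes. As long as the surviving nodes in $[y_-,y_-+\theta)$, or those in $(y_+-\theta,y_+]$, have rank less than $\eps^6W$, discard them. This happens at most $3W/\theta+1\le4\eps^{-4}$ times, so the total loss of dimension is at most $12\theta+4\eps^2W\le\eps W/2$. We are left with a set $Y^*$ of nodes such that $\dim(V\cap\Q^{Y^*})\ge\eps W/2$ and both end intervals have rank at least~$\eps^6W$.

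Call a node of~$Y$ \emph{high} if it exceeds $y_-+k$, and \emph{low} if it is less than $y_+-k$. There are two cases.

\subsubsection{The Case of Few High and Low Nodes}

Suppose that there are fewer than $6\theta$ high nodes and fewer than $6\theta$ low nodes. Take $Y_0=\emptyset$, and obtain $Y_1\subseteq Y^*$ from Lemma~\ref{lem:dense} with $\eta=\eps/4$. Then (b) holds. Take $\xi_y=y$, $\rho_i=(i,1^*)$ and $v_y=\sgn_k(\kappa^y)\chi_{\kappa^y}(1^*)$. These classes exist because $k\ge\delta W$, and (a) is Equation~\eqref{eq:cycle}.

For a finite set $A$ of integers, write $f_A(y)=\sum_{x\in A\setminus\{y\}}\log|y-x|$. By Equation~\eqref{eq:nodes}, $\log|v_y|$ is a constant minus $f_Y(y)$. Let $I$ be the set of integers in $[y_-,y_+]$, so that $f_Y=f_{Y\cup I}-f_{I\setminus Y}$. We show that the first term is convex on~$I$ and that the second varies little.

Every point of $I\setminus Y$ differs from some node by a nonzero multiple of~$k$, and that node is high or low. Each residue class modulo~$k$ meets $I$ at most $4/\eps$ times. So $|I\setminus Y|=O(\eps^3W)$, and the total variation of $f_{I\setminus Y}$ on~$I$ is $O(\eps^3WL)$.

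On $I$ we have $f_I(y)=\log\bigl((y-y_-)!\,(y_+-y)!\bigr)$. At an interior point~$y$, its second difference is
\begin{equation*}
\log\Bigl(1+\frac1{y-y_-}\Bigr)+\log\Bigl(1+\frac1{y_+-y}\Bigr)=-\sum_{x\in\Z\setminus I}\log\Bigl(1-\frac1{(y-x)^2}\Bigr).
\end{equation*}
Hence the second difference of $f_{Y\cup I}$ is
\begin{equation*}
-\sum_{x\in\Z\setminus(Y\cup I)}\log\Bigl(1-\frac1{(y-x)^2}\Bigr)\ge\sum_{x>W}\frac1{(y-x)^2}\ge\frac1{4W}.
\end{equation*}
So the steps on which $f_{Y\cup I}$ changes by less than $\eps/100$ in absolute value are consecutive, and there are at most $0.08\eps W+1$ of them. As $|Y_1|\ge\eps W/4$, at least $\eps W/20$ points of~$Y_1$ lie on one side of these steps. Taking every $\lceil200/\eps\rceil$th of those points gives a sequence of $\Omega(\eps^2W)$ points along which $f_{Y\cup I}$ increases by at least~$2$ at a time.

Go through this sequence, keeping the first point and then each point at which $f_Y$ is larger by at least~$1$ than at the last point kept. A run of $r$ rejected points forces $f_{I\setminus Y}$ to increase by more than $2r-1\ge r$. So only $O(\eps^3WL)$ points are rejected, and the points kept satisfy~(c).

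\subsubsection{The Case of Many High or Low Nodes}

Now the degrees of the $\kappa^y$ need not be spread out. We first sort so that the displaced bead moves into the interior of the diagram. We then spread out the degrees by stripping off a suitable number of principal hooks, a device also used in \cite{chow-paulhus} and~\cite{miller}.

Suppose that there are at least $6\theta$ high nodes. Then the $6\theta$ largest nodes all exceed $\max(y_+,y_-+k)$, and at least $4\theta$ of them exceed it by $2\theta$ or more. Subtract from these the elements of an independent set of at least $\eps^6W$ nodes in $[y_-,y_-+\theta)$. The differences are positive and at most~$3W$, so some difference~$g$ occurs at least $\eps^{10}W$ times. Let $c(y)$ be the number of nodes in~$Y$ congruent to $y$ modulo~$g$. We have found that
\begin{equation}
\label{eq:g}
g>\max(y_+-y_-,\,k)+\theta,
\end{equation}
and that $\{y\in Y^*:c(y)\ge2\}$ has rank at least $\eps^{10}W$. If there are at least $6\theta$ low nodes, the mirror image of this argument gives the same two conclusions, and we use nothing else.

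Since $c(y)\le4/\eps$, there is a value $c\ge2$ such that, after we discard the nodes with $c(y)>c$, the set $Y'=\{y\in Y^*:c(y)=c\}$ has rank at least $\eps^{11}W/4$. Put $Y_0=\{y\in Y^*:c(y)<c\}$.

Let $\mu=\core_g\kappa$, and for any integer~$y$ let $\xi_y$ be the top bead of~$\mu$ on the $g$-runner of~$y$. By~\eqref{eq:g}, the labels $\xi_y$ for $y\in Y^*$ are distinct, and $y$ and $y+k$ lie on different $g$-runners. So for a node~$y$, the $g$-core of~$\kappa^y$ is $\mu[\xi_y\to\xi_{y+k}+g]$. The $k$-nodes of~$\mu$ on the $g$-runner of~$y$ are the points of that runner in $(\xi_{y+k}-k,\,\xi_y]$, and by Lemma~\ref{lem:cores} there are $c(y)$ of them. Therefore
\begin{equation*}
\xi_{y+k}+g=\xi_y+k-(c(y)-1)g,\qquad w_g(\kappa^y)=w_g(\kappa)+c(y)-1.
\end{equation*}
Put $w'=w_g(\kappa)+c-1$ and $\sigma=(c-1)g-k>\theta$. For $y\in Y_0$ the $g$-weight of~$\kappa^y$ is less than~$w'$. For $y\in Y'$ it equals~$w'$, and the $g$-core is $\mu[\xi_y\to\xi_y-\sigma]$.

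Let $m=\lceil\eps^{12}W\rceil$, and discard the $m$ nodes of~$Y'$ with the largest labels and the $m$ with the smallest. The rest of~$Y'$ has rank at least $\eps^{11}W/8$. Apply Lemma~\ref{lem:dense}, with $\eta=\eps^{11}/16$, to the projection of the current space to these coordinates. We get a set $Y_1$ that satisfies (b) and has at least $10m$ elements.

Let $a_1>a_2>\cdots$ be the beads of~$\mu$ and $b_1<b_2<\cdots$ its holes. Because of the nodes just discarded,
\begin{equation*}
b_m<\xi_y-\sigma<\xi_y<a_m\qquad\mbox{for $y\in Y_1$.}
\end{equation*}
In particular the labels lie in $[b_1,a_1]\subseteq[-W,W]$, and $a_1-b_1\le W$. For $0\le j\le m$, let $\mu_j$ be obtained from~$\mu$ by moving $a_1,\dots,a_j$ to $b_1,\dots,b_j$, and put $\mu_j^y=\mu_j[\xi_y\to\xi_y-\sigma]$. The top bead and lowest hole of $\mu_{j-1}^y$ are $a_j$ and~$b_j$. So it has just one hook of length $a_j-b_j$, whose removal leaves~$\mu_j^y$. For a value of~$j$ still to be chosen, take
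\begin{equation*}
\rho_i=(g^{w'},\,a_1-b_1,\,\dots,\,a_j-b_j,\,i,\,1^*).
\end{equation*}
These classes exist, because the other labels give $\mu_j^y$ at least $|Y_1|-1\ge\delta W$ hooks. We have $\chi_{\kappa^y}(\rho_i)=0$ for $y\in Y_0$. For $y\in Y_1$ we have $\chi_{\kappa^y}(\rho_i)=\pm u_y\chi_{\mu_j^y}(i,1^*)$, where $u_y>0$ depends only on~$y$ and the sign does not depend on~$i$. By Equation~\eqref{eq:cycle}, (a) holds with $v_y=\pm u_y\chi_{\mu_j^y}(1^*)$.

It remains to choose $j$ so that (c) holds. Write $f_j(y)$ for the value of $\log|v_y|$ given by~$j$. By Equation~\eqref{eq:degree}, $f_j(y)-f_{j-1}(y)$ is a constant plus $\phi_j(\xi_y)$, where
\begin{equation*}
\phi_j(x)=\log\frac{(x-\sigma-b_j)(a_j-x)}{(x-b_j)(a_j-x+\sigma)}\qquad(b_j+\sigma<x<a_j).
\end{equation*}
With $\alpha=x-\sigma-b_j$ and $\beta=a_j-x$, we compute
\begin{equation*}
\phi_j'(x)=\frac{\sigma(\beta-\alpha)(\alpha+\beta+\sigma)}{\alpha(\alpha+\sigma)\beta(\beta+\sigma)}.
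\end{equation*}
Each factor of the denominator is at most $\alpha+\beta+\sigma=a_j-b_j\le W$. So if $\gamma_j=(a_j+b_j+\sigma)/2$, then $\phi_j'(x)$ has the sign of $\gamma_j-x$, and its absolute value is at least $2\sigma|\gamma_j-x|/W^3$.

The sequence $\gamma_1,\dots,\gamma_m$ has total variation at most~$W$. Cut $\{1,\dots,m\}$ into $\lceil W/m\rceil$ intervals, each with at least $\eps^{25}W$ elements. On one of them, say~$J$, the $\gamma_j$ stay within an interval of length~$m$. At most $3m+1$ labels lie within distance~$m$ of that interval, so at least $3m$ nodes of~$Y_1$ have labels farther away and on the same side.

Let $y$ and $y'$ be two of these nodes, and put $h=|\xi_y-\xi_{y'}|\le W$. As $j$ runs through~$J$, the difference $f_j(y)-f_j(y')$ moves monotonically, in steps of at least $2\sigma mh/W^3\ge\eps^{16}h/W$. For a random $j\in J$, the probability that it lies in $(-1,1)$ is therefore at most
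\begin{equation*}
\frac{1+2W/(\eps^{16}h)}{\eps^{25}W}\le\frac3{\eps^{41}h}.
\end{equation*}
Join two nodes by an edge when this happens. Summing over~$h$, we see that for some~$j$ the graph has average degree $O(\eps^{-41}L)$, which is less than $\eps^{-42}-1$. By Tur\'an's theorem it has at least $3m\eps^{42}\ge\delta W$ pairwise nonadjacent vertices. This gives (c) and completes the proof of Lemma~\ref{lem:queries}.\qed

\subsection{Multiplying by Polynomials}

For a subspace $U\subseteq\Q^{Y_1}$, let $U[d]$ be the span of the vectors $(P(\xi_y)u_y)_{y\in Y_1}$ with $u\in U$ and $\deg P\le d$. The space $V_1$ may be a small part of~$\Q^{Y_1}$, but polynomials of low degree expand it to almost everything.

\begin{lemma}
\label{lem:expand}
For some $d\le\delta^{-O(1)}$, the codimension of $V_1[d]$ in $\Q^{Y_1}$ is at most $\delta^2W/2$.
\end{lemma}

\begin{proof}
We first find a small prime~$p$ such that the residue classes of the labels modulo~$p$ are nearly independent sets. This step uses the scaling idea of Barthe~\cite{barthe} and Forster~\cite{forster}, much as in the rank bounds of~\cite{bdwy}.

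Let $r=\lceil1/\delta\rceil$. A theorem of Edmonds~\cite{edmonds} says that a matroid is covered by $r$ bases if every subset~$S$ has rank at least $|S|/r$. So by (b), $Y_1$ is covered by maximal independent sets $B_1,\dots,B_r$. Take a matrix whose rows are a basis of~$V_1$, and let $A_x$ be obtained from it by multiplying column~$y$ by $\exp(x_y/2)$, for real numbers~$x_y$. By the Cauchy--Binet formula, $\log\det(A_xA_x^{\mathsf T})$ is at least a constant plus $\sum_{y\in B_i}x_y$, for each~$i$. Hence the smooth function
\begin{equation*}
\log\det(A_xA_x^{\mathsf T})-\frac1r\sum_{i=1}^r\sum_{y\in B_i}x_y
\end{equation*}
is bounded below, and so its gradient takes arbitrarily small values. The derivative of the first term with respect to~$x_y$ is~$\Pi_{yy}$, where $\Pi$ is the orthogonal projection onto the row space of~$A_x$. We can therefore choose $x$ so that $\Pi_{yy}\ge1/(2r)$ for all~$y$.

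The matrix $\Gamma$ with entries $\Pi_{yy'}/\sqrt{\Pi_{yy}\Pi_{y'y'}}$ has ones on the diagonal, and the sum of the squares of its entries is at most $4r^2W$. The rank of its principal submatrix on a set~$S$ is the rank of $S$ in~$V_1$. For a prime~$p$, keep only the entries with $\xi_y\equiv\xi_{y'}\pmod p$, and write the resulting block-diagonal matrix as the identity plus~$\Delta_p$. For a random prime $p\in(\delta^{-5},2\delta^{-5}]$, the sum of the squares of the entries of~$\Delta_p$ has expectation $O(L^2\delta^3W)$. Fix a prime for which this sum is at most $\delta^2W/4$. Then the symmetric matrix $\Delta_p$ has the eigenvalue $-1$ at most $\delta^2W/4$ times. So there are independent sets $S_j\subseteq\{y\in Y_1:\xi_y\equiv j\pmod p\}$, for $0\le j<p$, whose union~$S$ has at least $|Y_1|-\delta^2W/4$ elements.

Next we separate the classes by polynomials. Let $\Lambda=V_1\cap\Z^{Y_1}$. We claim that the projection $\Lambda_j$ of $\Lambda$ to $\Z^{S_j}$ has index at most~$W^W$. Let $S'$ be a maximal subset of $Y\setminus(Y_0\cup Y_1)$ that is independent in~$V$. A vector of~$V$ that vanishes on~$S'$ is supported on $Y_0\cup Y_1$, and $S'\cup S_j$ is independent in~$V$. Choose $|S'\cup S_j|$ vectors of~$V$, with entries in $\{0,\pm1\}$, whose determinant on these coordinates is nonzero. They generate a lattice of index at most $W!$ in $\Z^{S'\cup S_j}$. Its intersection with $\Z^{S_j}$ has no larger index in~$\Z^{S_j}$ and lies in~$\Lambda_j$. This proves the claim.

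Let $a=\lceil4pL/\delta^2\rceil$ and $d=a^2p$. The polynomial
\begin{equation*}
e_j(x)=1-\Bigl(1-\bigl(1-(x-j)^{p-1}\bigr)^a\Bigr)^a
\end{equation*}
has degree at most~$d$. Modulo~$p^a$, its value at an integer~$x$ is $1$ if $x\equiv j\pmod p$, and $0$ otherwise. Let $M\subseteq\Z^S$ be generated by the vectors $(e_j(\xi_y)u_y)_{y\in S}$ with $u\in\Lambda$ and $0\le j<p$. Then
\begin{equation*}
M+p^a\Z^S=\Bigl(\bigoplus_j\Lambda_j\Bigr)+p^a\Z^S.
\end{equation*}
The right side has index at most $W^{pW}$ in~$\Z^S$. If $M$ has rank $|S|-b$, the left side has index at least~$p^{ab}$. Hence $b\le pWL/a\le\delta^2W/4$. Since $M$ lies in the projection of $V_1[d]$, the lemma follows.
\end{proof}

\subsection{The Drop in Dimension}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Take the data of Lemmas \ref{lem:queries} and~\ref{lem:expand}, and let $\ell=\lceil C_1d^2L/\delta^2\rceil$ for a large constant~$C_1$. We evaluate $\Phi_{\rho_i}(z)$ for $1\le i\le d+\ell$. Here $d+\ell\le R^{O(1)}$, so $d+\ell\le\delta W$ if $C_0$ is large enough. Let $V'\subseteq V$ be the span of the differences of the remaining candidates. All of these forms vanish on~$V'$. We show that
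\begin{equation}
\label{eq:drop}
\dim V-\dim V'>\frac{\delta^2W}{4(d+1)},
\end{equation}
which is what we need.

List $Y_2$ in decreasing order of~$|v_y|$, and cut the list into blocks of length $\lceil10L\rceil\ell$, the last possibly shorter. Call the first $\ell$ elements of each block (or the whole block, if it has fewer) a \emph{group}, and let $Y_3$ be the union of the groups. Then $|Y_3|\ge|Y_2|/\lceil10L\rceil\ge\delta^2W$.

Suppose that \eqref{eq:drop} fails, and define $V_1'$ from $V'$ as $V_1$ was defined from~$V$. Then $V_1'[d]$ has codimension at most $\delta^2W/4$ in $V_1[d]$. By Lemma~\ref{lem:expand}, it meets $\Q^{Y_3}$ in a subspace of dimension at least $\delta^2W/4$. The vectors $u$ in this subspace have the form
\begin{equation*}
u_y=\sum_{i=0}^d\xi_y^{\,i}z^{(i)}_y\qquad(y\in Y_1),
\end{equation*}
where each $z^{(i)}\in V'$ vanishes outside $Y_0\cup Y_1$, and $u$ vanishes outside~$Y_3$. Expand each $z^{(i)}$ in a basis of~$V'$ with entries in $\{0,\pm1\}$. This gives $N\le(d+1)W$ unknowns. Both the vanishing conditions and the entries of~$u$ are given by linear forms in these unknowns, with integer coefficients bounded by $H=(2W)^d$. By Lemma~\ref{lem:siegel}, we can take $u$ to be a nonzero integer vector with
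\begin{equation*}
|u_y|\le(NH)^{1+4(d+1)/\delta^2}\le e^\ell.
\end{equation*}

By (a), each $z^{(i)}$ satisfies $\sum_{y\in Y_1}z^{(i)}_yv_yP(\xi_y)=0$ whenever $\deg P<d+\ell$. Consequently
\begin{equation}
\label{eq:vanish}
\sum_{y\in Y_3}u_yv_yP(\xi_y)=0\qquad\mbox{whenever $\deg P<\ell$.}
\end{equation}
Let $y_0$ be the first element of the list with $u_{y_0}\ne0$, and let $P(x)$ be the product of $x-\xi_y$ over the other members~$y$ of its group. The term $y_0$ of~\eqref{eq:vanish} has absolute value at least~$|v_{y_0}|$. Every other nonzero term comes from a later group, where $|v_y|\le e^{-(10L-1)\ell}|v_{y_0}|$ by~(c). Together these terms contribute at most
\begin{equation*}
We^\ell(4W)^\ell e^{-(10L-1)\ell}|v_{y_0}|<|v_{y_0}|,
\end{equation*}
because $W\le e^L$. This contradicts~\eqref{eq:vanish}.
\end{proof}

\section{Eliminating the Remaining Candidates}
\label{sec:finish}

We now prove Proposition~\ref{prop:finish}. By Equations \eqref{eq:fold} and~\eqref{eq:z}, any core of~$\lambda$ gives linear equations for~$z$. We will find a modulus~$l$ much smaller than~$W$ for which these equations remove a quarter of the dimension. An $l$-core can still be as wide as~$\lambda$, however, so we must first explain how to find it by recursive calls on narrow partitions. The next two lemmas concern an arbitrary partition~$\lambda$ for which we have an oracle.

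\subsection{Partitions with Few Unknown Positions}

\begin{lemma}
\label{lem:marked}
Let $1\le D\le n$, and suppose that we know which integers are beads of~$\lambda$, except on a known set~$Z$ of at most $D$ positions. Then we can find $\lambda$ with $L^{O(1)}(1+T(L^8D))$ queries.
\end{lemma}

\begin{proof}
It suffices to determine half of the positions in~$Z$ at this cost, since we can then repeat $O(L)$ times. We may assume that $Z\subseteq[-n,n]$. Call its elements \emph{marks}.

Suppose that we $g$-sort, and that a runner has $b$ marks. The sorted runner is then known except at the $b$ positions just above the stack formed by its known beads, and we move the marks there. If $b=1$, the mark is a bead after sorting if and only if it was one before.

Let $G=\lceil L^5D\rceil$, and let $\mathcal P$ be the set of primes in $(G,2G]$. We sort only by primes in~$\mathcal P$, so the positions of the marks remain of size~$n^{O(1)}$. Wherever the marks are, the expected number that share a runner with another mark, for a random $g\in\mathcal P$, is $O(|Z|DL^2/G)=O(|Z|/L^3)$. Call $g$ \emph{safe} if this number is at most four times its expectation. At each stage, at least three quarters of the primes are safe.

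First sort by a safe prime~$g_0$. Let $A\subseteq\Z/g_0\Z$ be the set of subset sums of the primes used after that, so that initially $A=\{0\}$. The primes in~$\mathcal P$ are distinct modulo~$g_0$, so the average of $|A\cap(A+g)|$ over~$\mathcal P$ is at most $|A|^2/|\mathcal P|$. As long as $|A|<|\mathcal P|/16$, there is therefore a safe~$g$ with $|A\cup(A+g)|\ge\frac32|A|$, and we sort by it. After $O(L)$ sorts we have $|A|=\Omega(G/L)$.

By the Cauchy--Davenport theorem, a sum of $h$ copies of~$A$ has at least $\min(g_0,\,h(|A|-1)+1)$ elements, and this equals $g_0$ for some $h=O(L)$. So every residue class modulo~$g_0$ contains a sum of $O(L^2)$ of our primes, with repetitions allowed. Adding multiples of~$g_0$, we see that the final partition is a $j$-core for every~$j$ above some bound $O(L^2G)$. Its width is thus at most~$L^8D$. Lemma~\ref{lem:weight} gives us an oracle for it, and we find it with $T(L^8D)$ queries. This reveals the status of every mark that never shared a runner, and these are all but $O(|Z|/L^2)$ of the marks.
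\end{proof}

\subsection{Multiplying the Modulus by a Prime}

\begin{lemma}
\label{lem:tower}
Let $p$ be prime, and suppose that $\lambda$ is a $pm$-core and that we know $\core_m\lambda$. If $D=4\lceil L^3\rceil p^3m$ is at most~$n$, then we can find $\lambda$ with $L^{O(1)}(1+T(L^8D))$ queries.
\end{lemma}

\begin{proof}
Sort by $\gamma m$ for the integers $\gamma=2^a3^b\le n$ in decreasing order. This gives a chain of $O(L^2)$ partitions ending in $\core_m\lambda$. All of them are $pm$-cores with the same $m$-core, and we have oracles for them. It suffices to recover one of them, $\nu$, from the next one, $\nu'=\core_{\gamma m}\nu$.

Identify an $m$-runner with~$\Z$, and let $\tau$ and $\tau'$ be the arrangements of beads on it in $\nu$ and~$\nu'$. Up to translation, $\tau$ is a $p$-core, a $2\gamma$-core and a $3\gamma$-core, and $\tau'$ is its $\gamma$-core.

We claim that every $p$-node $x$ of~$\tau$ differs from a $p$-node of~$\tau'$ by $0$ or~$\pm\gamma$. Since $x$ is a bead and $x+p$ is a hole of~$\tau$, Lemma~\ref{lem:pratt} shows that $x-\gamma$ is a bead and $x+p+\gamma$ is a hole of~$\tau'$. So the top beads of~$\tau'$ on the $\gamma$-runners of $x$ and $x+p$ are $x+i_1\gamma$ and $x+p+i_2\gamma$, with $i_1\ge-1$ and $i_2\le0$. The $p$-nodes of~$\tau'$ congruent to $x$ modulo~$\gamma$ are the points $x+i\gamma$ with $i_2<i\le i_1$. This range is nonempty by Lemma~\ref{lem:cores}, so it contains one of $-1$, $0$ and~$1$. This proves the claim.

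Thus on each $m$-runner, the $p$-nodes of~$\tau$ lie in a known set of at most $3p$ positions. Let $Q=\lceil L^3\rceil p^2$. For a random prime $q\in(Q,2Q]$, these positions are distinct modulo~$q$ with probability $1-O(1/L)$. Choose $q$ so that this holds on at least half of the runners that we have not yet recovered.

On each $m$-runner, $\core_{qm}\nu$ is both a $p$-core and a $q$-core, and so has width less than~$pq$. Hence $\core_{qm}\nu$ agrees with $\core_m\lambda$ outside a known set of $2pqm\le D$ positions, and we can find it by Lemmas \ref{lem:weight} and~\ref{lem:marked}. By Lemma~\ref{lem:cores}, it tells us the residues modulo~$q$ of the $p$-nodes of each~$\tau$. On the runners where the possible positions are distinct modulo~$q$, this determines~$\tau$. After $O(L)$ choices of~$q$ we know~$\nu$.
\end{proof}

\subsection{Choosing the Modulus}

We return to the notation of Section~\ref{sec:backward}. The next proof combines a leading-exponent argument, of the kind used for dimension expanders~\cite{dvir-shpilka}, with a count of the zeros of a determinant, as for subspace designs~\cite{guruswami-kopparty}.

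\begin{lemma}
\label{lem:modulus}
Suppose that $0<\dim V<\eps W$. There are primes $a\le2LR^5$ and $p_1,\dots,p_u\le2R$ such that $l=ap_1\cdots p_u$ is at most $2LW/R^4$ and the linear map
\begin{equation*}
z\longmapsto(t^k-1)\sum_{y\in Y}z_yt^y\ \bmod(t^l-1)
\end{equation*}
has rank at least $\frac14\dim V$ on~$V$.
\end{lemma}

\begin{proof}
The polynomials $t^{2W}(t^k-1)\sum z_yt^y$ with $z\in V$ have degree at most~$4W$ and form a space $U$ isomorphic to~$V$. Let $X$ be the set of lowest exponents of the nonzero elements of~$U$, so that $|X|=\dim V$.

Let $u$ be the largest integer with $(2R)^u\le W/R^8$, and let $l_0=p_1\cdots p_u$ be a product of independent random primes from $(R,2R]$. Then $(2R)^u>W/(2R^9)$ and, by~\eqref{eq:depth}, $2^{u+1}\le L^u\le R$. Hence
\begin{equation*}
W/R^{10}\le l_0\le W/R^8.
\end{equation*}
Each $p_i$ divides the difference of two given elements of~$X$ with probability at most $L^3/(2R)$. So $l_0$ does so with probability at most $R^3/(2R)^u\le2R^{12}/W$. Since $|X|<W/R^{13}$, we can fix $l_0$ and a set $X'\subseteq X$ with $|X'|\ge|X|/2$ whose elements are distinct modulo~$l_0$.

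For $x\in X'$, choose $h_x\in U$ with lowest term~$t^x$, and write
\begin{equation*}
h_x(t)=\sum_{r=0}^{l_0-1}t^rh_{x,r}(t^{l_0}).
\end{equation*}
Let $M(s)$ be the square matrix with entries $h_{x,r}(s)$, where $x$ runs over~$X'$ and $r$ runs over the residues of~$X'$. The lowest exponent of $t^rh_{x,r}(t^{l_0})$ is $x$ if $r\equiv x\pmod{l_0}$, and otherwise all its exponents exceed~$x$. So exactly one term in the expansion of $\det\bigl(t^rh_{x,r}(t^{l_0})\bigr)$ has the lowest order. Thus $\det M(s)$ is a nonzero polynomial, of degree at most $4|X'|W/l_0$.

Call a prime $a$ \emph{bad} if reduction modulo $t^{al_0}-1$ has rank less than $|X'|/2$ on~$U$. If $\zeta^a=1$, then the numbers $h_{x,r}(\zeta)$ depend linearly on the reduction of~$h_x$. So if $a$ is bad, then $M(\zeta)$ has rank less than $|X'|/2$, and $\det M$ vanishes at~$\zeta$ to order greater than $|X'|/2$. There are at most $8W/l_0$ such points~$\zeta$. On the other hand, with $Q=L\sqrt{W/l_0}$, the primes in $(Q,2Q]$ supply $\Omega(Q^2/L)=\Omega(LW/l_0)$ distinct roots of unity. So some prime $a$ in this range is not bad. It satisfies $a\le2LR^5$ and $al_0\le2L\sqrt{Wl_0}\le2LW/R^4$.
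\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finish}]
If $V\ne0$, take $l$ from Lemma~\ref{lem:modulus}. Lemma~\ref{lem:weight} gives oracles for the cores of~$\lambda$ with moduli
\begin{equation*}
1,\quad a,\quad ap_1,\quad ap_1p_2,\quad\dots,\quad l.
\end{equation*}
The first is empty, and we find each of the others from its predecessor by Lemma~\ref{lem:tower}. In the first step, $D=4\lceil L^3\rceil a^3\le R^{16}$. In the later steps, $D\le16\lceil L^3\rceil R^2l=O(L^4W/R^2)$. In both cases $L^8D\le W/R$. So we find $\core_l\lambda$ with $L^{O(1)}(1+T(W/R))$ queries.

By Equations \eqref{eq:fold} and~\eqref{eq:z}, we now know the image of~$z$ under the map in Lemma~\ref{lem:modulus}. The new space $V$ lies in the kernel of this map, so its dimension is at most three quarters of the old one. After $O(L)$ repetitions we have $V=0$.
\end{proof}

\section{Concluding Remarks}

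Theorem~\ref{thm:main} settles the exponent of the query complexity, but not its order of growth. For large~$n$ one query is not enough: an even permutation cannot separate a partition from its conjugate, and an odd permutation cannot separate two self-conjugate partitions. We know no better lower bound, and we have not been able to decide whether a bounded or even a polylogarithmic number of queries suffices.

The bound we obtain comes from a trade-off. Narrowing the problem by a factor of~$R$ costs $R^{O(1)}$ direct queries and $L^{O(1)}$ recursive calls. If the direct queries of Section~\ref{sec:reduce} could be made to remove a fraction $L^{-O(1)}$ of the dimension at a cost of $L^{O(1)}$, however small the dimension is, then the recursion would be unnecessary and $L^{O(1)}$ queries would suffice. Our argument for that step needs the dimension to be a sizable fraction of the width.

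It would also be interesting to know whether $n^{o(1)}$ queries suffice when they must all be chosen in advance, or when the algorithm must run in polynomial time.

\end{document}
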